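\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\aut}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\restate}[2]{\medskip\noindent\textbf{#1.} \emph{#2}\medskip}

\newcommand{\thmmain}{For strongly normed weak MPDAs, deciding whether
$L\leadsto K$ for regular sets $L$ and $K$ is an NP-complete problem.}
\newcommand{\thmstateless}{For arbitrary stateless MPDAs, deciding whether
$L\leadsto t$ for a regular set $L$ and a configuration $t$ is an NP-complete
problem.}
\newcommand{\lemshort}{Consider a non-shrinking weak MPDA with state set $Q$
and $m$ stack symbols in total. Suppose $s\leadsto t$, and let $n=|t|+|Q|$.
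Then $|s|\le n$, and some path from $s$ to $t$ has length at most $6n^4m^2$.}

\title{A short proof of NP-completeness of reachability\\
for strongly normed weak multi-pushdown automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns multi-pushdown automata whose control state can only
descend in a partial order, and whose stacks can always be emptied without a
change of state. Czerwi\'nski, Hofman and Lasota proved that reachability
between regular sets of configurations of such automata is NP-complete. We
give a short self-contained proof. Its main step is a single backward
induction along a path, which disposes both of the irrelevant stack symbols
and of the regular target set. The same argument covers arbitrary stateless
automata with a single target configuration.
\end{abstract}

\section{Introduction}

Our subject is the reachability problem for \emph{multi-pushdown automata},
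in which a transition pops a symbol from one of several stacks and may push
words on all of them. Such automata model concurrent recursive
programs~\cite{QR05}, and the stateless ones correspond to a class of
partially-commutative context-free grammars~\cite{CL12}.

\paragraph{Weak control states.}
Two stacks suffice to simulate a Turing machine, so some restriction is
needed. Czerwi\'nski, Hofman and Lasota~\cite{CHL13} study \emph{weak}
automata, which never return to a control state they have left. Their main
theorem says that reachability between regular sets of configurations is
NP-complete for weak automata that are \emph{strongly normed}, that is, able
to empty their stacks without changing state.

\paragraph{The known proof.}
The upper bound is obtained in~\cite[Sections 5 and 6]{CHL13} in three
stages. The source configuration is made small using a forest of symbol
occurrences, which separates the relevant ones from the irrelevant ones. The
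target configuration is made small by colouring the path into `lines' and
applying three pumping arguments, one of which relies on the regularity of
pushdown reachability sets. Finally, reachability between two given
configurations is expressed by `marked subtransitions', whose marks record
where irrelevant symbols are buried, and sequences of these are shortened.

\paragraph{Contributions.}
We replace the three stages by one construction. A stack is cut into blocks,
and each block is described by a \emph{pattern}, consisting of its top symbol
and a language that contains the rest of it. Polynomially many patterns
suffice. Reading a path backwards, we turn it into a path of an automaton
whose stack symbols are patterns, and whose configurations can shrink only
when the state changes. That path is then shortened.

The proof needs no forest, marks or colours, and no result on pushdown
automata. It also yields a plainer certificate, namely an ordinary path from
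the source set to the target set, in which erasing a top symbol counts as one
step. With small changes it gives the second NP-completeness theorem
of~\cite{CHL13}, on stateless automata, whose proof is only indicated there.

\paragraph{Related research.}
The closest work is~\cite{CHL13}, which is also part of the
thesis~\cite{Cz13}; we know of no other proof of the theorem. We keep several
of its ideas. One is to pass to a system in which sizes do not decrease.
Section~\ref{sec:short} is a streamlined version of the shortening argument
given there: the use of strongly connected components, the filling of stacks
from the bottom, and the obstruction formed by two symbols confined to the
same two stacks all come from that paper. Claim~\ref{clm:exposed} is a variant
of its bound on the number of active lines. The new part is the pattern
automaton, together with the backward induction.

Describing a word by a pair of states of a finite automaton goes back to
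Bar-Hillel, Perles and Shamir~\cite{BPS61}. Propagating symbolic descriptions
backwards is familiar from lossy channel systems~\cite{AJ96} and pushdown
systems~\cite{BEM97}. The lower bound adapts Esparza's reduction for
communication-free Petri nets~\cite{E97}.

Later results on neighbouring models impose different restrictions. The NP
bound of Meyer, Muskalla and Zetzsche~\cite{MMZ18} assumes a bounded number of
context switches. The trace-pushdown systems of K\"ocher and
Kuske~\cite{KK25}, when specialised to independent stacks, push only on the
stack they pop from.

\paragraph{Outline.}
Sections~\ref{sec:mpda} and~\ref{sec:reach} introduce the model and the
problem, and Section~\ref{sec:summary} lists the results.
Section~\ref{sec:short} shortens paths of non-shrinking automata.
Section~\ref{sec:np} derives the two NP-completeness theorems from this.

\section{Multi-pushdown automata}\label{sec:mpda}

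A multi-pushdown automaton (MPDA) with $k$ stacks has a finite set $Q$ of
states, disjoint finite stack alphabets $S_1,\dots,S_k$, and finitely many
rules
\begin{equation}\label{eq:rule}
q,\ X\ \to\ q',\ \alpha_1,\dots,\alpha_k ,
\end{equation}
where $q,q'\in Q$, $X\in S_i$ for some $i$, and $\alpha_j\in S_j^*$ for all
$j$. We omit input letters, as they play no role in reachability.

A configuration $c=\langle q,w_1,\dots,w_k\rangle$ consists of a state and
stack contents $w_j\in S_j^*$, written with the top on the left. Its
\emph{size} is $|c|=\sum_j|w_j|$. If $w_i=X\beta_i$, and $w_j=\beta_j$ for
$j\ne i$, then rule~\eqref{eq:rule} gives a transition from $c$ to
$\langle q',\alpha_1\beta_1,\dots,\alpha_k\beta_k\rangle$. We write
$s\leadsto t$ if a path of zero or more transitions leads from $s$ to $t$.

An MPDA is \emph{stateless} if $|Q|=1$. It is \emph{weak} if $Q$ can be
partially ordered so that $q'\le q$ in every rule. It is \emph{strongly
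normed} if from every configuration all stacks can be emptied by transitions
that keep the state. We call it \emph{non-shrinking} if every rule with $q'=q$
pushes at least one symbol.

An \emph{erasing rule} has the form $q,X\to q,\eps,\dots,\eps$, and a
transition that uses one is an \emph{erasure}. In a strongly normed MPDA, the
path that removes a lone symbol $X$ in state $q$ can be performed on top of
any stack contents. Hence adding the erasing rules for all $q$ and $X$ leaves
the relation $\leadsto$ unchanged. It also preserves weakness.

\section{Regular sets and reachability problem}\label{sec:reach}

\paragraph{Regular sets.}
We use the representation of~\cite{CHL13}. A \emph{regular set} of
configurations is given, for each control state, by nondeterministic finite
automata $\aut B_1,\dots,\aut B_k$ and a set $F$ of $k$-tuples of their
states. A configuration belongs to the set if these automata have runs on the
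respective stacks that begin in initial states and end in a tuple from $F$.

Thus a regular set is a union of \emph{products}
$\{q\}\times K_1\times\dots\times K_k$, where $K_j$ is recognised by
$\aut B_j$ with a single accepting state. None of our bounds depends on $|F|$.
We write $|\aut B|$ for the number of states of $\aut B$, and $\aut B[r,r']$
for the set of words on which $\aut B$ has a run from $r$ to $r'$.

\paragraph{Reachability.}
In the following problem the number of stacks is part of the input.
\begin{quote}
\begin{tabular}{ll}
\textsc{Input}: & an MPDA $\aut A$, a regular source set $L$, a regular target set $K$.\\
\textsc{Question}: & does $s\leadsto t$ hold for some $s\in L$ and $t\in K$?
\end{tabular}
\end{quote}
If so, we write $L\leadsto K$. One reduction gives all the lower bounds we
need.

\begin{lem}\label{lem:hard}
Reachability is NP-hard already for strongly normed stateless MPDAs and
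singleton sets $L$ and $K$.
\end{lem}

\begin{proof}
Given a formula in conjunctive normal form, make every variable and every
clause a symbol, each with a stack of its own. Every symbol has an erasing
rule. A variable has two more rules, one for each truth value, which pop it
and push one copy of every clause satisfied by that value. The source
consists of one copy of each variable, and the target of one copy of each
clause. A satisfying assignment gives a path, in which surplus copies of
clauses are erased. Conversely, a path pops each variable just once, so it
defines a partial assignment that satisfies all clauses.
\end{proof}

\section{Summary of results}\label{sec:summary}

Our goal is the main theorem of~\cite{CHL13}.

\begin{thm}\label{thm:main}
\thmmain
\end{thm}

We show that, once the erasing rules are added, $L\leadsto K$ is always
witnessed by a path that can be written down in polynomial space. We do so by
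passing to a non-shrinking automaton, to which the following lemma applies.
The lemma assumes no normedness, and its bound does not depend on the number
of rules.

\begin{lem}[Short paths]\label{lem:short}
\lemshort
\end{lem}

The same method gives the companion theorem of~\cite{CHL13}.

\begin{thm}\label{thm:stateless}
\thmstateless
\end{thm}

\section{Proof of the short path property}\label{sec:short}

\restate{Lemma~\ref{lem:short}}{\lemshort}

\paragraph{Cutting the path.}
Take any path from $s$ to $t$. Fewer than $|Q|$ of its transitions change the
state. Each of them lowers the size by at most one, and no other transition
lowers it. So all configurations on the path have size at most $n$, and fewer
than $n$ transitions raise the size. The transitions that change the state or
the size therefore separate the path into at most $2n$ segments.

Within a segment the state $q$ is fixed, and every rule used replaces a symbol
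$X$ by a single symbol $Y$, possibly on another stack. Regard these rules as
the edges $X\to Y$ of a graph $G_q$. Regard the stacks as piles of
distinguishable \emph{pebbles} labelled by symbols. A transition picks up a
top pebble, changes its label along an edge, and puts it on the stack to which
the new label belongs.

Each pebble follows a walk in $G_q$, so it changes its strongly connected
component at most $m-1$ times in a segment. Cut the path at these transitions
too. We obtain at most $2n^2m$ \emph{pieces}, separated by single transitions,
and within a piece every pebble stays in one component.

\paragraph{Jumps.}
A \emph{jump} picks up a top pebble, gives it any label from its component,
and puts it on the corresponding stack. Every transition of a piece is a jump,
and every jump can be undone by a jump. Moreover, a jump can be carried out by
at most $m-1$ transitions along a simple path in $G_q$, since the pebble is on
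top of a stack after each of them.

\begin{clm}\label{clm:jumps}
If jumps lead from an arrangement $u$ of $p$ pebbles to an arrangement $v$,
then at most $3p^2$ jumps are needed.
\end{clm}

Applying the claim to every piece gives a path of length at most
$2n^2m\,(3n^2(m-1)+1)\le 6n^4m^2$. So the claim implies
Lemma~\ref{lem:short}.

\begin{proof}[Proof of Claim~\ref{clm:jumps}]
We use induction on $p$, the case $p=0$ being trivial. As jumps can be undone,
$v$ remains reachable whatever jumps we make from $u$. Let $x$ be the bottom
pebble of some stack $i$ in $v$. Say that $x$ is \emph{home} if it lies at the
bottom of stack $i$ and has the same label as in $v$.

It suffices to reach, in at most $3p$ jumps, an arrangement $u'$ in which $x$
is home. Indeed, delete $x$ and its jumps from a sequence leading from $u'$ to
$v$. The remaining jumps are still legal, so by induction they can be replaced
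by at most $3(p-1)^2$ jumps. These can also be made while $x$ stays home, and
$3p+3(p-1)^2\le 3p^2$.

Suppose that $x$ is not home in $u$. Then $x$ has to jump on the way to $v$,
so every pebble above $x$ is able to leave its stack. For a pebble $y$, let
$T(y)$ be the set of stacks whose alphabets meet the component of $y$. We
proceed as follows.
\begin{enumerate}
\item Move the pebbles above $x$ to other stacks.
\item While stack $i$ holds a pebble other than $x$, let $y$ be the topmost
such pebble. Choose distinct stacks $a\in T(x)\setminus\{i\}$ and
$b\in T(y)\setminus\{i\}$. Let $x$ jump to $a$, and then $y$ to $b$. Note that
$x$ is still on top of a stack.
\item Let $x$ jump home.
\end{enumerate}
This takes at most $3p$ jumps. It remains to see that $a$ and $b$ exist.

When they are to be chosen, $y$ is on stack $i$ and $x$ is not below it. So
$y$ must leave stack $i$ on the way to $v$, and when it first does so, $x$ is
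on another stack. Thus $T(x)\setminus\{i\}$ and $T(y)\setminus\{i\}$ are both
nonempty, and the choice can fail only if $T(x)=T(y)=\{i,j\}$ for some
$j\neq i$. In that case list stack $i$ from bottom to top, followed by stack
$j$ from top to bottom. No jump alters the relative order of $x$ and $y$ in
this list. But $y$ now precedes $x$, whereas $x$ comes first in $v$. This
contradicts the reachability of $v$.
\end{proof}

\section{NP-completeness}\label{sec:np}

\restate{Theorem~\ref{thm:main}}{\thmmain}

Hardness is Lemma~\ref{lem:hard}. For the upper bound, add all erasing rules
to the given automaton $\aut A$. We show that if $L\leadsto K$, then some path
from $L$ to $K$ has polynomial length and starts in a configuration of
polynomial size. An NP algorithm guesses this path, together with accepting
runs of the finite automata at its two ends, and checks them.

To prove the bound we may replace $L$ and $K$ by two of their products. So let
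\[
L=\{q_L\}\times L_1\times\dots\times L_k,\qquad
K=\{q_K\}\times K_1\times\dots\times K_k ,
\]
where $L_j$ is recognised by $\aut C_j$ and $K_j$ by $\aut B_j$.

\paragraph{Patterns.}
The \emph{tail languages} of stack $j$ are $S_j^*$ and the nonempty languages
among the $\aut B_j[r,r']$. A \emph{pattern} of stack $j$ is a pair $(X,Z)$,
where $X\in S_j$ and $Z$ is a tail language of that stack. A word of patterns
$\pi=(X_1,Z_1)\cdots(X_p,Z_p)$ denotes the language
\[
\sem\pi = X_1Z_1\cdots X_pZ_p ,\qquad\text{with }\sem\eps=\{\eps\}.
\]

The \emph{pattern automaton} $\aut P$ is an MPDA with the states of $\aut A$
and with patterns as stack symbols. It has the rule
\[
q,\ (X,Z)\ \to\ q',\ \pi_1,\dots,\pi_k
\]
whenever $\aut A$ has a rule~\eqref{eq:rule}, with $X\in S_i$, such that
\begin{equation}\label{eq:pattern}
\alpha_iZ\subseteq S_i^*\sem{\pi_i}
\qquad\text{and}\qquad
\alpha_j\in S_j^*\sem{\pi_j}\ \text{ for all } j\ne i ,
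\end{equation}
except that we omit the rules in which $q=q'$ and all $\pi_j$ are empty. Thus
$\aut P$ is weak and non-shrinking. It has finitely many rules, because tail
languages are nonempty. It serves only in the analysis; the algorithm never
builds it.

\begin{exa}
Let $X\to YA,\,C$ be a rule of a stateless automaton with two stacks, and let
$\aut B_1$ have an $A$-transition from $r$ to $r'$. Then $\aut P$ has rules of
the forms
\[
(X,\aut B_1[r',r''])\to (Y,\aut B_1[r,r'']),\ \eps
\qquad\text{and}\qquad
(X,Z)\to \eps,\ (C,S_2^*).
\]
In the first, $A$ joins the tail and $C$ is to be erased. In the second, $YA$
and the whole tail of $X$ are to be erased.
\end{exa}

For a configuration $d=\langle q,\pi_1,\dots,\pi_k\rangle$ of $\aut P$, put
$\sem d=\{q\}\times\sem{\pi_1}\times\dots\times\sem{\pi_k}$. A configuration
of $\aut A$ \emph{matches} $d$ if its state is $q$ and its $j$th stack lies in
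$S_j^*\sem{\pi_j}$ for every $j$. Equivalently, erasures can take it into
$\sem d$. Two lemmas relate the paths of $\aut A$ and $\aut P$.

\begin{lem}\label{lem:sound}
Suppose $\aut P$ has a path of length $N$ from $d$ to $e$, and $c$ matches
$d$. Then $\aut A$ has a path from $c$ to $\sem e$ with at most $N$
transitions other than erasures.
\end{lem}

\begin{lem}\label{lem:complete}
If $L\leadsto K$, then $\aut P$ has configurations $d\leadsto e$ such that
some member of $L$ matches $d$, $\sem e\subseteq K$, and
$|e|\le\sum_j|\aut B_j|$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from the lemmas]
Take $d$ and $e$ from Lemma~\ref{lem:complete}, and let $n=|e|+|Q|$. The
number $m$ of patterns is at most $\sum_j|S_j|(|\aut B_j|^2+1)$. By
Lemma~\ref{lem:short}, $|d|\le n$ and $\aut P$ has a path from $d$ to $e$ of
length $N\le 6n^4m^2$.

Let $\pi_j$ be the $j$th stack of $d$. The language $S_j^*\sem{\pi_j}$ is
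recognised by a chain of automata, consisting of one looping state followed by
at most $|\aut B_j|$ states per pattern. Its intersection with $L_j$ is
nonempty, and so contains a word shorter than $|\aut C_j|(1+n|\aut B_j|)$.
These words form a configuration $c\in L$ of polynomial size that matches $d$.

Lemma~\ref{lem:sound} gives a path from $c$ to $K$ with at most $N$
transitions other than erasures. Every erasure removes a symbol that was
present in $c$ or was pushed by one of those transitions. So the whole path
has polynomial length.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Use erasures to take $c$ into $\sem d$. If $N=0$, we are done. Otherwise let
the first transition $d\to d'$ pop $(X,Z)$ from stack $i$. Stack $i$ of
$\aut A$ now consists of a word in $XZ$, followed by a word in the language of
the remaining patterns. Apply the underlying rule of $\aut A$.
By~\eqref{eq:pattern} the result matches $d'$, and we conclude by induction
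on $N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Among all paths $c_0\to\dots\to c_\ell$ from $L$ to $K$, fix one with
$|c_\ell|$ least. For each $j$ fix an accepting run $\rho_j$ of $\aut B_j$ on
stack $j$ of $c_\ell$. We regard an occurrence of a symbol as one and the same
object for as long as it stays on its stack. It is \emph{exposed} if it is on
top in at least one of $c_0,\dots,c_\ell$, and \emph{hidden} otherwise.

\begin{clm}\label{clm:exposed}
Stack $j$ of $c_\ell$ contains at most $|\aut B_j|$ exposed occurrences.
\end{clm}

Otherwise $\rho_j$ is in the same state just before two of them. The stack is
then $w_1w_2w_3$, where $w_2$ begins with an exposed occurrence and
$w_1w_3\in K_j$. At a moment when this occurrence is on top, the stack is
$w_2w_3$, and no later transition pops any of these symbols. Erase $w_2$ at
that moment, and continue with the same rules as before. The new path ends in
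a smaller configuration of $K$. This contradiction proves the claim.

\medskip\noindent\textbf{Parses.}
Let $d_\tau$ be a configuration of $\aut P$ with the same state as $c_\tau$. A
\emph{parse} of $c_\tau$ by $d_\tau$ factorises each stack $j$ of $c_\tau$ as
\begin{equation}\label{eq:parse}
z_0\,X_1z_1\cdots X_pz_p\qquad\text{with } z_h\in Z_h\text{ for }0\le h\le p,
\end{equation}
where $Z_0=S_j^*$ and $(X_1,Z_1)\cdots(X_p,Z_p)$ is stack $j$ of $d_\tau$. We
call the $X_h$ \emph{heads} and the $z_h$ \emph{tails}, and we require:
\begin{equation}\label{eq:hidden}
\text{if } Z_h\ne S_j^*,\text{ then all occurrences in } z_h\text{ are hidden.}
\end{equation}

To parse $c_\ell$, take its exposed occurrences as heads. Then $z_0$ is empty
and all tails are hidden. For $h\ge1$ let $Z_h=\aut B_j[r,r']$, where $r$ and
$r'$ are the states of $\rho_j$ before and after $z_h$. This defines
$e=d_\ell$. Replacing the tails $z_h$, $h\geq 1$, by other words of $Z_h$
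preserves acceptance, so $\sem e\subseteq K$. Claim~\ref{clm:exposed} gives
the bound on $|e|$.

We now parse $c_{\ell-1},\dots,c_0$ in turn, so that $d_\tau=d_{\tau+1}$ or
$d_\tau\to d_{\tau+1}$ for every $\tau$. Since $c_0\in L$ then matches
$d=d_0$, this will finish the proof.

\medskip\noindent\textbf{One step backwards.}
Suppose $c_{\tau+1}$ has been parsed, and $c_\tau\to c_{\tau+1}$ uses
rule~\eqref{eq:rule} with $X\in S_i$. Consider stack $j$ of $c_{\tau+1}$. It
equals $\alpha_j\beta_j$ and is factorised as in~\eqref{eq:parse}. If $h$ of
its heads lie in $\alpha_j$, then the border between $\alpha_j$ and $\beta_j$
splits $z_h$ into two possibly empty words, $z_h=u_jv_j$:
\[
\alpha_j=z_0X_1z_1\cdots X_h\,u_j,\qquad
\beta_j=v_j\,X_{h+1}z_{h+1}\cdots X_pz_p .
\]
(For $h=0$ this reads $\alpha_j=u_j$.) Put $W_j=Z_h$, and write stack $j$ of
$d_{\tau+1}$ as $\pi_j\sigma_j$ with $|\pi_j|=h$. We make two observations.
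\begin{itemize}
\item \emph{For $j\ne i$ we have $u_j\in W_j$.} This is clear if $W_j=S_j^*$.
Otherwise $v_j$ is hidden, by~\eqref{eq:hidden}. But $v_j$ is a prefix of
stack $j$ of $c_\tau$, so it is empty, and $u_j=u_jv_j\in W_j$.
\item \emph{Some tail language $Z$ satisfies $v_i\in Z$ and
$u_iZ\subseteq W_i$.} If $W_i=S_i^*$, take $Z=S_i^*$. Otherwise
$W_i=\aut B_i[r,r'']$. Take $Z=\aut B_i[r',r'']$, where $r'$ is the state
reached after $u_i$ in a run from $r$ to $r''$ on $u_iv_i$.
\end{itemize}
The first observation gives $\alpha_j\in S_j^*\sem{\pi_j}$, and the second
gives $\alpha_iZ\subseteq S_i^*\sem{\pi_i}$. So~\eqref{eq:pattern} holds.

For $j\ne i$, stack $j$ of $c_\tau$ is $\beta_j$. We parse it by $\sigma_j$,
with $v_j$ as the zeroth tail and the other heads and tails unchanged. For
stack $i$, which is $X\beta_i$, there are two cases.
\begin{enumerate}
\item If $q=q'$ and all $\pi_j$ are empty, parse it by $\sigma_i$, with $Xv_i$
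as the zeroth tail. Then $d_\tau=d_{\tau+1}$.
\item Otherwise parse it by $(X,Z)\sigma_i$, with an empty zeroth tail and
with $v_i$ as the tail of the new head $X$. Condition~\eqref{eq:hidden} is
inherited, since $Z\ne S_i^*$ only if $W_i\ne S_i^*$. The rule
$q,(X,Z)\to q',\pi_1,\dots,\pi_k$ belongs to $\aut P$ and gives
$d_\tau\to d_{\tau+1}$.\qedhere
\end{enumerate}
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We turn to stateless
automata, in which some symbols may be impossible to erase.

\restate{Theorem~\ref{thm:stateless}}{\thmstateless}

\begin{proof}
Hardness is again Lemma~\ref{lem:hard}. Let $E$ be the least set of symbols
that contains $X$ whenever some rule popping $X$ pushes only symbols of $E$.
It is computable in polynomial time. By induction, a symbol of $E$ can be
removed from the top of its stack with no other effect, so we may add erasing
rules for these symbols. Put $E_j=E\cap S_j$.

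Repeat the proof of Theorem~\ref{thm:main} with $E_j^*$ in place of $S_j^*$,
and with $E_j^*$ and $\{\eps\}$ as the only tail languages. The proof of
Lemma~\ref{lem:sound} now erases only symbols of $E$, so it remains valid. In
the proof of Lemma~\ref{lem:complete}, parse $c_\ell=t$ by making every symbol
a head with tail language $\{\eps\}$. Then $\sem e=\{t\}$ and $|e|=|t|$, and
Claim~\ref{clm:exposed} is not needed. The two observations hold with $Z=W_i$,
since each tail language is closed under factors and concatenation.

We must also check that the new zeroth tails are words over $E$. Each $v_j$
is, being part of a tail. In case~1, moreover, every $\alpha_j$ is part of a
tail, so $X\in E$ by the definition of $E$.

Finally, there are at most $2\sum_j|S_j|$ patterns, and $E_j^*\sem\pi$ is
recognised by an automaton with $|\pi|+1$ states. So the final count again
gives a source of polynomial size and a path of polynomial length.
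\end{proof}

\section{Conclusions}

The two hypotheses of Theorem~\ref{thm:main} have separate roles in the proof.
Weakness is used only to count state changes in Lemma~\ref{lem:short}. Strong
normedness supplies the erasures in Lemma~\ref{lem:sound} and
Claim~\ref{clm:exposed}. The argument does not settle the following questions
from~\cite{CHL13}.
\begin{itemize}
\item How hard is it to reach a single configuration in a weak MPDA that is
not strongly normed? The set $E$ then depends on the state, and the proof of
Theorem~\ref{thm:stateless} no longer applies.
\item Does NP-hardness persist with two stacks? The reduction in
Lemma~\ref{lem:hard} uses unboundedly many.
\end{itemize}

\end{document}
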